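\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Exact Phase Diagram of a Nonlinear Impurity in a Semi-infinite Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the number and stability of the bound states of a power-law nonlinear impurity in a semi-infinite chain, for every exponent $\beta>0$ and every distance $d$ from the surface. The accepted count of at most two states is incomplete: four states, two of them stable, coexist in a window of exponents inside $2<\beta<3$ if and only if $d\ge7$, and there are never more than four. The critical nonlinearity decreases with $d$ at all distances if and only if $\beta\le2$. For $\beta>2$ it has a single minimum, at a distance that diverges as $(\beta-2)^{-1/2}$. This critical value is also the selftrapping threshold for arbitrary initial states, exactly at the surface and up to a factor independent of $d$ below it. For a single-site initial state and $1<\beta<2$, the selftrapping threshold stays finite at large $d$, although the bound state threshold vanishes.
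\end{abstract}

\maketitle

A lattice with a local nonlinearity can hold an excitation on a few sites indefinitely, an effect relevant to waveguide arrays, Josephson ladders and cold atoms \cite{cfk}. The simplest system that shows it is a linear chain with one nonlinear site. Its stationary states obey a single scalar equation, which makes it a good place to ask exactly what a boundary does to nonlinear localization.

With energies in units of the half bandwidth, an impurity at a distance $d$ from the end of a chain is described by the discrete nonlinear Schr\"odinger (DNLS) equation
\be
i\frac{dC_n}{dt}=\frac12(C_{n+1}+C_{n-1})+\gamma|C_n|^\beta C_n\,\delta_{n,d},\qquad n\ge0,
\label{dnls}
\ee
with $C_{-1}=0$, $\sum_n|C_n|^2=1$ and $\beta>0$. The map $C_n\to(-1)^nC_n^*$ reverses the sign of $\gamma$, so we take $\gamma>0$.

The infinite chain was solved with Green functions in Ref.~\cite{bulk}. Molina \cite{molina} extended the method to Eq.~(\ref{dnls}) and reported, for all $d$ and $\beta$, no bound state below a critical value $\gamma_c(d)$ and two above it. From curves computed near the surface, he concluded that the surface raises both $\gamma_c$ and the selftrapping threshold for $\beta$ below about two, and lowers them for larger $\beta$. Later work treated other surfaces and other impurities \cite{other}. For $\beta=2$, the bound states are the antisymmetric modes of a chain with two cubic sites, which are known in closed form \cite{bm}, as is their continuum limit \cite{mmd}. Additional stationary states are known to arise from a second impurity \cite{gk} or from long-range hopping \cite{gaididei}. On the dynamical side, Kopylova \cite{kopylova} treated initial states close to a bound state of the infinite chain. Yue {\em et al.} \cite{yue} proved that a single-site excitation escapes at weak nonlinearity in three dimensions, by an argument that does not extend to one.

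In this work we solve the stationary problem for all $d$ and $\beta$. We show that the surface alone can make a single impurity bistable, which corrects the count of Ref.~\cite{molina}, and we find the distances at which this happens. We then replace the approximate rule for $\gamma_c(d)$ by an exact one, and prove bounds on selftrapping that hold at every distance. No simulations are used; the decimals quoted are values or roots of explicit elementary functions.

{\em Bound States.}\ Let $H_0$ be the hopping operator in Eq.~(\ref{dnls}), and put
\[
\sigma=\beta/2,\qquad N=d+1,\qquad M=2N.
\]
We use two auxiliary functions,
\[
b(x)=\frac{x}{e^x-1},\qquad \theta(\kappa)=\kappa\coth\kappa=b(2\kappa)+\kappa .
\]
Both are strictly convex and equal to $1$ at the origin. For positive arguments $b$ decreases and $\theta$ increases.

A bound state $e^{-izt}\phi$ is a normalized eigenvector of $H_0+L|d\rangle\langle d|$ with $L=\gamma|\phi_d|^\beta$. There is no such eigenvector with $z\le1$, so we write $z=\cosh\kappa$ and $x=M\kappa$, with $\kappa>0$. The method of images \cite{molina} gives
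\be
\frac1L=\langle d|(z-H_0)^{-1}|d\rangle=\frac{1-e^{-x}}{\sinh\kappa}=2\sum_{j=0}^{N-1}e^{-(2j+1)\kappa}.
\label{green}
\ee
With a prime denoting $d/d\kappa$, define
\be
h=\frac{L'}{L}=\frac{\theta(\kappa)-b(x)}{\kappa},\qquad 1\le h\le \frac M2 .
\label{h}
\ee
The bounds hold for all real $M\ge2$, because $h$ increases with $M$, equals $1$ at $M=2$, and satisfies $h-M/2=[\theta(\kappa)-\theta(x/2)]/\kappa$. The probability at the impurity is $\rho=|\phi_d|^2=dz/dL=(1-e^{-x})/h$. Up to a phase, the bound states therefore correspond one to one to the roots of
\be
\gamma=\Gamma(\kappa)\equiv\frac{L}{\rho^\sigma}=\frac{h^\sigma\sinh\kappa}{(1-e^{-x})^{1+\sigma}} .
\label{Gamma}
\ee
Since $\Gamma\to\infty$ as $\kappa\to0$ and as $\kappa\to\infty$, the threshold is $\gamma_c=\min\Gamma>0$. At $d=0$ the minimum lies at $e^{2\kappa}=1+\beta$, which gives the known value \cite{molina}
\be
\gamma_c(0)=\frac{(1+\beta)^{(1+\beta)/2}}{2\beta^{\beta/2}} .
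\label{g0}
\ee
For general $d$, differentiation yields
\be
\frac{\rho'}{\rho}=hR,\qquad \frac{\Gamma'}{\Gamma}=h(1-\sigma R),\qquad R\equiv\frac{h\coth\kappa-h'}{h^2}-1 .
\label{R}
\ee
The function $R$ does not depend on $\beta$, so its shape settles the count for all exponents at once.

Put $w=e^{-2\kappa}$ and $A_l=\sum_{j<N}(2j+1)^lw^j$. By Eq.~(\ref{green}), $h=A_1/A_0$ and
\be
R+2=\frac{A_0\,[A_2+A_1(1+w)/(1-w)]}{A_1^2}\equiv\frac{\sum_{m\ge1}p_mw^{m-1}}{\sum_{m\ge1}q_mw^{m-1}} .
\label{ratio}
\ee
We have $R>0$, since $A_0A_2\ge A_1^2$ and $h<\coth\kappa$. Also, $R\to\infty$ as $\kappa\to0$ and $R\to0$ as $\kappa\to\infty$. The coefficient of $w^j$ in the square bracket is $2(j+1)^3-2j^3$ for $j<N$, and $2N^2$ for $j\ge N$. Multiplying out,
\[
\begin{array}{lll}
p_m=2m^3, & q_m=\frac13m(2m^2+1), & 1\le m\le N,\\[3pt]
p_{N+k}=2(N^3+N^2k-k^3),\quad & q_{N+k}=\frac13(N-k)(2N^2+8Nk+2k^2+1),\quad & 0\le k\le N,\\[3pt]
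p_m=2N^3, & q_m=0, & m\ge2N .
\end{array}
\]
The ratio $\lambda_m=p_m/q_m$ increases and stays in $[2,3)$ for $m\le N$. In the second range it is at least $2$, because
\[
p_{N+k}-2q_{N+k}=\tfrac23\left[(N-k)^3-(N-k)+3Nk^2\right]\ge0 .
\]
For $\lambda\ge2$, the cubic $p_{N+k}-\lambda q_{N+k}$ has second derivative $4\lambda(N+k)-12k>0$ on $0\le k\le N$. The indices $m\ge N$ with $\lambda_m\le\lambda$ are therefore consecutive. Thus $\lambda_m$ consists of at most three monotone stretches: it rises, falls, and rises to $+\infty$.

We now apply Descartes' rule for power series: the number of zeros in $0<w<1$, with multiplicity, does not exceed the number of sign changes of the coefficients \cite{ps}. (For related rules on ratios of series, see Ref.~\cite{kvz}.) If $\lambda\ge3$, the sequence $p_m-\lambda q_m$ changes sign once. Hence $R$ takes each value $\ge1$ exactly once.

The same rule limits the number of extrema of $R$. Write $\lambda_m=2+\sum_{i=1}^3\lambda_m^{(i)}$, where $\lambda^{(i)}$ accumulates the increments of the $i$th stretch. Set
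\[
u_i=A_1^{-2}\sum_m\lambda_m^{(i)}q_mw^{m-1},
\]
reading $\lambda^{(3)}_mq_m$ as $p_m$ for $m\ge2N$. Then $R=u_1+u_2+u_3$. Any $u_i$ that vanishes identically is discarded, which only lowers the count.

In a nontrivial combination of $1,u_1,\dots,u_j$, the coefficients of the numerator take their signs from a sequence with at most $j$ monotone stretches. The combination therefore has at most $j$ zeros. It follows that the Wronskians $W(1,u_1,\dots,u_j)=W(u_1',\dots,u_j')$ never vanish, since otherwise some combination would have a zero of order $j+1$. By the generalized Rolle theorem \cite{polya}, a nontrivial combination of $n$ functions whose $n$ initial Wronskians never vanish has at most $n-1$ zeros. Thus $R'$ has at most two zeros.

Only two shapes remain. If $R$ is strictly decreasing, $\Gamma$ has a single minimum for every $\beta$. Otherwise $R'>0$ on exactly one interval $(\kappa_1,\kappa_2)$, and $R(\kappa_2)<1$. In this case Eq.~(\ref{R}) shows that $\Gamma$ has two minima separated by a maximum when
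\be
\beta_-(d)\equiv\frac{2}{R(\kappa_2)}<\beta<\frac{2}{R(\kappa_1)}\equiv\beta_+(d),
\label{window}
\ee
and a single minimum for all other $\beta$. Note that $\beta_->2$.

{\em Onset of Four States.}\ To decide which shape occurs, introduce
\[
\tau=\tanh\kappa,\qquad \xi=M\tau,\qquad a=\frac{\xi}{e^x-1}.
\]
Then $h=(1-a)/\tau$. Since $x=\xi\,{\rm artanh}(\tau)/\tau\ge\xi$, we have $a\le b(\xi)$, and at fixed $\xi$ the quantity $a$ decreases with $\tau$. From $\tau'=1-\tau^2$ and $\tau a'=a(1-\tau^2-\xi-a)$ we obtain
\be
R=1-\frac{\tau^2+a(\xi-3+3a)}{(1-a)^2},\qquad R'=\frac{a\,(F_1-\tau^2F_2)}{\tau(1-a)^3},
\label{Rexp}
\ee
where
\begin{align*}
F_1&=\xi^2-5\xi+3+a(\xi^2+4\xi-6)+a^2(\xi+3),\\
F_2&=2(1-\tau^2)/a-4\xi+3-5a .
\end{align*}
We consider four cases.

(a) {\em For $N\le2$, $R'<0$ everywhere.} Equation (\ref{ratio}) gives $R=2w/(1-w)$ for $N=1$. For $N=2$ it gives
\[
\frac{dR}{dw}=\frac{4}{(1+3w)^3}\left[1-3w+\frac{2w(1+w)(1+3w)}{(1-w)^2}\right]>0 .
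\]

(b) {\em For $N\ge3$ and $\xi\le3$, $R'<0$.} Write $a=1-\xi/2+\xi\delta$, so that $\delta=1/2-h/M\ge0$. From $a\le b(\xi)$ and the continued fraction $\theta(s)=1+s^2/(3+s^2/(5+s^2/(7+\cdots)))$,
\[
\delta\le\frac{\theta(\xi/2)-1}{\xi}\le\frac{6\xi}{72+\xi^2}\le\frac{\xi}{12}.
\]
Consequently,
\[
\frac{4F_1}{\xi^2}=-1-\xi+12\delta+4(\xi+3)\delta^2\le-1+\left(\frac{\xi}{72+\xi^2}\right)^2(432+72\xi-\xi^3)\le-\frac4{27},
\]
because both factors increase on $[0,3]$. Next, $(1-\tau^2)e^x=(1+\tau)^{N+1}(1-\tau)^{1-N}$ has nonnegative Taylor coefficients in $\tau$. Keeping terms through $\tau^4$ gives
\[
\frac{1-\tau^2}{a}\ge1+\frac\xi2+\left(1-\frac1{N^2}\right)\left(\frac{\xi^2}6+\frac{\xi^3}{24}\right).
\]
Together with $\delta\le\xi/12$, this yields $-F_2\le\xi/2+13\xi^2/108-2\xi^3/27<1$. Since $\tau\le\xi/6$, we find $F_1-\tau^2F_2<-\xi^2/27+\xi^2/36<0$.

(c) {\em For $N\le7$ and $\xi\ge3$, $R'<0$.} Here $\xi<14$ and $\tau\ge\xi/14$, so
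\[
a\le\bar a\equiv\xi\left[\left(\frac{14+\xi}{14-\xi}\right)^7-1\right]^{-1}<0.16 .
\]
Moreover,
\[
\ln[(1-\tau^2)e^x]=\xi+\sum_{k\ge1}\left(\frac{\xi}{2k+1}-\frac1k\right)\tau^{2k}\ge\xi .
\]
Hence $F_2\ge2(e^\xi-1)/\xi-4\xi+3-5\bar a$, which is positive because $e^\xi-1>2\xi^2$. It follows that $F_1-\tau^2F_2\le U+D$, with
\begin{align*}
U(\xi)&=\xi^2-5\xi+3-\tfrac1{196}\left[2\xi(e^\xi-1)-4\xi^3+3\xi^2\right],\\
D(\xi)&=\bar a\left(\xi^2+4\xi-6+\tfrac5{196}\xi^2\right)+\bar a^2(\xi+3).
\end{align*}
The function $D$ decreases, since $\bar a$ has logarithmic derivative below $1/\xi-1\le-2/3$, while those of $\xi^2+4\xi-6$, $\xi^2$ and $\xi+3$ are at most $2/3$. The derivative $dU/d\xi$ is concave, with values $0.650$, $0.060$ and $-0.320$ at $\xi=3$, $4.5$ and $4.6$. So $U$ increases on $[3,4.5]$ and never exceeds $U(4.5)+0.007<-1.78$. Evaluation at the endpoints now gives the upper bounds
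\[
\begin{array}{c|cccc}
\xi & \ [3,3.6]\ & \ [3.6,4]\ & \ [4,4.2]\ & \ [4.2,14)\ \\ \hline
U & -2.59 & -2.12 & -1.93 & -1.78\\
D & 2.42 & 2.08 & 1.79 & 1.64
\end{array}
\]
and $U+D<0$ in every column.

(d) {\em For $N\ge8$, $R'>0$ at $\xi=9/2$.} At this point $\tau\le9/32$, so $e^x\le(41/23)^8<102$ and $a>2/45$. Then $F_1>\frac34+\frac{129}{4}\cdot\frac2{45}>2.18$, whereas $\tau^2F_2<30\tau^2-45\tau^4<2.12$.

The window (\ref{window}) therefore exists exactly for $N\ge8$. By (b) and (d), $3<\xi<9/2$ at $\kappa_1$. There $\tau^2<0.08$, $a<0.158$, and $a(\xi-3)\le\xi(\xi-3)e^{-\xi}/(1-e^{-3})<0.08$. Equation (\ref{Rexp}) then gives $R(\kappa_1)>2/3$, that is, $\beta_+<3$. We have proved the following.

{\em There is no bound state for $\gamma<\gamma_c$. If $d\le6$, or if $\beta$ lies outside the window (\ref{window}), there are exactly two for every $\gamma>\gamma_c$. For each $d\ge7$ the window is a nonempty interval inside $2<\beta<3$. In the window there are exactly four bound states when $\gamma$ lies between the higher minimum and the local maximum of $\Gamma$, and two when $\gamma>\gamma_c$ lies below or above this range. There are never more than four.}

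For example, at $d=7$ one finds $R=0.83305$ at $x=4.2$ and $R=0.83380$ at $x=4.8$. These values bracket $5/6$, so $\beta=12/5$ lies in the window. The window does not close as the impurity moves inward. At fixed $x$ and $d\to\infty$, we have $R\to1-b(x-3+3b)/(1-b)^2$, which equals $0.8865<8/9$ at $x=3.5$ and tends to $1$ at large $x$. Thus every exponent $2<\beta\le9/4$ supports four states at all sufficiently large distances, although the infinite chain has at most two.

{\em Stability.}\ The slope of $\Gamma$ decides stability, as expected from the Vakhitov--Kolokolov criterion \cite{vk}. Here this can be proved directly. Equation (\ref{dnls}) conserves
\be
E=\langle C|H_0|C\rangle+\frac{\gamma}{1+\sigma}|C_d|^{2+\beta}.
\label{E}
\ee
Since $R>0$, the function $\rho(\kappa)$ increases from $0$ to $1$. Any state with $0<|C_d|<1$ thus defines a $\kappa$ through $|C_d|^2=\rho(\kappa)$. The operator $H_0+L|d\rangle\langle d|$ has the simple eigenvalue $z$, with eigenvector $\phi_\kappa$, and no other spectrum above $1$. Therefore
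\be
E\le{\cal E}(\kappa)-(z-1)\left(1-|\langle\phi_\kappa|C\rangle|^2\right),\qquad {\cal E}=z-L\rho+\frac{\gamma\rho^{1+\sigma}}{1+\sigma}.
\label{lyap}
\ee
Using $dz=\rho\,dL$, we get ${\cal E}'=\rho^\sigma\rho'(\gamma-\Gamma)$. A root $\kappa_0$ of Eq.~(\ref{Gamma}) with $\Gamma'>0$ is then a strict local maximum of ${\cal E}$, with value $E(\phi_{\kappa_0})$. If $C(0)$ is close to $\phi_{\kappa_0}$, Eq.~(\ref{lyap}) and continuity keep $\kappa(t)$ close to $\kappa_0$ and the overlap close to $1$ for all time. The state is nonlinearly stable, up to its phase.

If $\Gamma'<0$, take $\phi$ real and insert $C=e^{-izt}(\phi+e^{\Omega t}Y)$, with $\Omega>0$, into the linearization of Eq.~(\ref{dnls}). Regarding $L$ as an analytic function of $z$, we obtain
\[
L(z+i\Omega)\,Y_d=(1+\sigma)L(z)Y_d+\sigma L(z)Y_d^* .
\]
A nonzero solution exists when $|L(z+i\Omega)-(1+\sigma)L(z)|^2-\sigma^2L(z)^2$ vanishes. This expression equals $\Omega^2(1-\sigma R)/\rho^2+O(\Omega^4)<0$ at small $\Omega$ and tends to $+\infty$ at large $\Omega$. Hence there is an exponentially growing mode.

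{\em When four bound states are ordered by energy, the second and fourth are nonlinearly stable, and the first and third are linearly unstable.}

{\em Distance from the Surface.}\ We now treat $M\ge2$ as a real variable, write $\gamma_c[M]=\min_\kappa\Gamma$, and use $\kappa$ and $x$ as independent coordinates:
\be
\Gamma=\frac{\sinh\kappa}{\kappa^\sigma}\;\frac{[\theta(\kappa)-b(x)]^\sigma}{(1-e^{-x})^{1+\sigma}} .
\label{Gkx}
\ee
For $\sigma\le1$ this increases strictly with $\kappa=x/M$ at fixed $x$. Minimizing over $x$ shows that $\gamma_c[M]$ decreases strictly. The product $M^{1-\sigma}\Gamma$ also decreases with $M$ at fixed $x$, so the limit and the infimum can be interchanged:
\be
\lim_{d\to\infty}(2d+2)^{1-\sigma}\gamma_c(d)=\inf_{x>0}\frac{x^{1-\sigma}[1-b(x)]^\sigma}{(1-e^{-x})^{1+\sigma}}>0\qquad(\beta\le2).
\label{limit}
\ee

For $\beta=2$ the infimum is attained at the positive root $x_0=2.149$ of $x+3b(x)=3$, and equals $0.918$. This constant is implicit in the continuum solution of Ref.~\cite{mmd}. It is smaller than the infinite-chain threshold, which is $1$. In fact $\Gamma=480/(343\sqrt2)<1$ already for $d=2$ and $w=1/2$. The increase of the cubic threshold noted in Ref.~\cite{molina} is therefore reversed at every $d\ge2$.

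Now let $\sigma>1$. The infinite chain has $\Gamma_\infty=\sinh\kappa\coth^\sigma\kappa$, with minimum $\gamma_\infty=\sigma^{\sigma/2}(\sigma-1)^{(1-\sigma)/2}$. Equations (\ref{Gamma}) and (\ref{Gkx}) give $\Gamma\ge\sinh\kappa$ and $\Gamma\ge{\rm const}\cdot\kappa^{1-\sigma}$, uniformly in $M$, so the minimizers stay in a compact interval of $\kappa>0$. On such an interval,
\[
\Gamma/\Gamma_\infty=1-(\sigma M\tau-1-\sigma)e^{-x}+O(M^2e^{-2x}).
\]
Hence $\gamma_c[M]$ tends to $\gamma_\infty$ from below.

We claim that $\gamma_c[M]$ has only one local minimum point on $[2,\infty)$. A local minimum with $M>2$ gives a stationary point of Eq.~(\ref{Gkx}). With $r=1/\sigma$ and $y=\theta-b=\kappa h$, the two stationarity conditions are
\be
(1+r)\,y=x+b-1,\qquad r\theta+\kappa\theta'/y=1 .
\label{stat}
\ee
Put $\mu=(\theta-1)/y>0$. The first condition gives
\[
\mu=2+r-\frac xy=2+r-\frac{1+r}{1-(1-b)/x}.
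\]
Since $x/y=M/h\ge2$, we have $\mu\le r$. Since $x+b$ increases and $b$ is convex, the first condition also makes $y$, $\mu$ and $\theta=1+\mu y$ strictly increasing functions of $x$. The second condition reads $r\theta+g\mu=1$, where
\[
g=\frac{\kappa\theta'}{\theta-1}=\frac{\kappa^2}{\theta-1}-\theta>0 .
\]
Here $g+\theta$ increases with $\kappa$, because $(\theta-1)/\kappa^2=\sum_{n\ge1}2/(\kappa^2+\pi^2n^2)$. Two stationary points with $x_1<x_2$ would then give
\[
0=r(\theta_2-\theta_1)+g_2\mu_2-g_1\mu_1>r(\theta_2-\theta_1)+(g_2-g_1)\mu_1\ge(r-\mu_1)(\theta_2-\theta_1)\ge0 ,
\]
which is impossible. So there is at most one.

It remains to examine the endpoint. At the minimizer for $M=2$, where $e^{2\kappa}=1+\beta$, the derivative $\partial\Gamma/\partial M$ has the sign of $x+b-1-(1+r)y=\kappa-1$. For $\beta<e^2-1$ the endpoint is therefore not a local minimum.

Conversely, a stationary point with $M>2$ requires $\beta<e^2-1$. To see this, eliminate $r$ from Eq.~(\ref{stat}) to get $h=\kappa+(M-2h)\theta$. If $\kappa\ge1$, this implies $3h\ge M+1$. But then also $x\ge2$ for all $M\ge2$, so $\partial h/\partial M=-db/dx<0.21$ and $3h<M+1$. Thus $\kappa<1$, and
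\[
r=\frac{1-\theta'/h}{\theta}>\frac{1-\theta'(1)}{\theta(1)}=\frac{2}{e^2-1}.
\]

This proves the claim. A continuous function on $[2,\infty)$ that approaches its limit from below and has only one local minimum point $M_*$ decreases strictly before $M_*$ and increases strictly after it. We conclude:

{\em For $\beta\le2$, $\gamma_c(d)$ decreases strictly with $d$ and obeys Eq.~(\ref{limit}). For $\beta>2$, it decreases strictly for $d\le d_*=M_*/2-1$ and increases strictly to $\gamma_\infty$ for $d\ge d_*$. The turning point $d_*$ is zero if and only if $\beta\ge e^2-1$.}

The easiest site at which to bind is one of the integers adjacent to $d_*$. For $\beta=3$, for instance, the choice $w=1/3$ gives $\gamma_c(1)\le729/512=1.42$, which is below both $\gamma_c(0)=1.54$ and $\gamma_\infty=1.61$.

As $\beta\to2^+$, the inequality $r\theta<1$ forces $\kappa\to0$. The first condition in Eq.~(\ref{stat}), written as $x+(2+r)b=1+(1+r)\theta>2+r$, then gives $x\to x_0$ and $y\to x_0/3$. The second gives $1-r\sim\kappa^2(1/3+2/x_0)$. Hence
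\be
d_*\sim\left[\frac{x_0(x_0+6)}{6(\beta-2)}\right]^{1/2}\approx\frac{1.71}{\sqrt{\beta-2}} .
\ee

{\em Dynamical Selftrapping.}\ We call a solution selftrapped if $C_d(t)$ does not tend to zero as $t\to\infty$. Let $\gamma_s(d)$ be the infimum of the $\gamma$ for which the single-site state $C_n(0)=\delta_{n,d}$ is selftrapped. Let $\gamma_a(d)$ be the infimum for which some normalized state is. Bound states are selftrapped, so $\gamma_a\le\gamma_c$. For the single-site state, the usual energy argument, based on Eq.~(\ref{E}) and $H_0\le1$, gives
\[
|C_d(t)|^{2+\beta}\ge1-(1+\sigma)/\gamma ,
\]
so $\gamma_s\le1+\sigma$. In both cases $|C_d|$ is bounded below, and all our bounds hold equally for the time-averaged criterion of Ref.~\cite{molina}.

For lower bounds we use the integral equation \cite{yue}
\be
C_d(t)=C_d^{0}(t)-i\gamma\int_0^tK(t-s)\,|C_d(s)|^\beta C_d(s)\,ds,
\label{duh}
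\ee
where $C^0$ is the free evolution of the initial state and
\be
K(t)=J_0(t)-(-1)^NJ_{M}(t)=\frac2t\sum_{j=0}^{N-1}(-1)^j(2j+1)J_{2j+1}(t).
\label{K}
\ee
Below, $c$ denotes positive constants independent of $d$. We need two facts about Bessel functions. The first is $\int_0^{2M}J_M^2\,dt\le2M\int_0^\infty J_M^2\,dt/t=1$. The second is $|J_n(t)|\le c\,t^{-1/2}$ for $t\ge2n$, uniformly in $n$. It follows from van der Corput's lemma \cite{stein} for the phase $nk-t\sin k$ on $[0,\pi]$, using the second derivative where $\sin k\ge1/2$ and the first derivative elsewhere.

Thus $|K|$ is bounded by $c(1+t)^{-1/2}$ plus the restriction of $|J_M|$ to $[0,2M]$. For $t\ge M^2$, the sum in Eq.~(\ref{K}) gives the better bound $cM^2t^{-3/2}$. Integrating, with H\"older's inequality on $[0,2M]$ when $p<2$, we find
\be
I(p)\equiv\int_0^\infty|K|^p\,dt\le c\times
\begin{cases}
M^{2-p}, & 1<p<2,\\
\ln M, & p=2,\\
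1, & p>2 .
\end{cases}
\label{I}
\ee

We combine this with a continuity argument familiar from the continuum equation \cite{cw}. Let $X(T)$ be the $L^p$ norm of $C_d$ on $[0,T]$, and suppose that
\be
X\le k_0+\gamma k_1X^{1+\beta}\qquad\mbox{for all }T .
\label{boot}
\ee
If $\gamma<2^{-1-\beta}/(k_1k_0^\beta)$, the continuous function $X(T)$, which starts at zero, can never reach $2k_0$. Then $C_d\in L^p$, and since $dC_d/dt$ is bounded, $C_d\to0$.

For the single-site state, $C_d^0=K$. Take $p=1+\beta$. Young's inequality applied to Eq.~(\ref{duh}) gives Eq.~(\ref{boot}) with $k_0=k_1=I(p)^{1/p}$. Hence $\gamma_s\ge2^{-1-\beta}/I(1+\beta)$, and
\be
1+\frac\beta2\ \ge\ \gamma_s(d)\ \ge\ c\times
\begin{cases}
(d+1)^{\beta-1}, & \beta<1,\\
1/\ln(2d+2), & \beta=1,\\
1, & \beta>1 .
\end{cases}
\label{gs}
\ee
Comparison with Eq.~(\ref{limit}) shows that the resemblance between the two thresholds seen at small $d$ in Ref.~\cite{molina} does not persist. {\em For every $\beta<2$, the ratio $\gamma_s/\gamma_c$ diverges as $d\to\infty$. For $1<\beta<2$, $\gamma_c$ tends to zero while $\gamma_s$ stays between two positive constants.}

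For an arbitrary normalized state and $\beta\le2$, take $p=2+\beta$. Let $k$ be the norm of convolution with $|K|$, as a map from $L^{p/(p-1)}$ to $L^p$ on the whole time axis. The map $S:C(0)\mapsto C_d^0$ has norm at most $k^{1/2}$ from $\ell^2$ to $L^p$, because $SS^*$ is convolution with $K$. So Eq.~(\ref{boot}) holds with $k_0=k^{1/2}$ and $k_1=k$, and $\gamma_a\ge c\,k^{-1-\sigma}$.

For $\beta<2$, Young's inequality gives $k^{1+\sigma}\le2I(1+\sigma)\le cM^{1-\sigma}$. For $\beta=2$ we have $k\le c$, by the Hardy--Littlewood--Sobolev inequality \cite{stein} for the kernel $|t|^{-1/2}$ and Young's inequality for the square-integrable remainder. The case $\beta>2$ reduces to $\beta=2$, since $|C_d|^{1+\beta}\le|C_d|^3$. These bounds have the same order in $d$ as $\gamma_c$, so for every $\beta$ and $d$,
\be
c\,\gamma_c(d)\le\gamma_a(d)\le\gamma_c(d).
\label{ga}
\ee

At the surface, a localized virial identity gives the sharp constant. Let $d=0$ and $\gamma<\gamma_c(0)$, and choose $\epsilon>0$ with $\gamma e^\epsilon<\gamma_c(0)$. Consider the bounded quantity
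\[
{\cal J}=\sum_{n\ge0}\Big(\sum_{j=0}^ne^{-2\epsilon j}\Big)\,{\rm Im}(C_n^*C_{n+1}).
\]
With $T_n=|C_n|^2-{\rm Re}(C_{n-1}^*C_{n+1})$, Eq.~(\ref{dnls}) implies
\[
\frac{d}{dt}{\rm Im}(C_n^*C_{n+1})=\frac12(T_{n+1}-T_n)+\delta_{n,0}\,\gamma|C_0|^\beta\,{\rm Re}(C_0^*C_1).
\]
Summing by parts and setting $\psi_n=e^{-\epsilon n}C_n$, we get
\be
-2\frac{d{\cal J}}{dt}=\sum_{n\ge0}\left[|\psi_n|^2-{\rm Re}(\psi_n^*\psi_{n+2})\right]-2\gamma e^\epsilon|\psi_0|^\beta\,{\rm Re}(\psi_0^*\psi_1).
\label{vir}
\ee
Let $\nu=\sum_n|\psi_n|^2\le1$, $s=|\psi_0|^2+|\psi_1|^2$ and $v=\sqrt{1-s}$. By the Cauchy--Schwarz inequality, the sum in Eq.~(\ref{vir}) is at least
\[
\nu-\sqrt{\nu(\nu-s)}=\frac{s}{1+\sqrt{1-s/\nu}}\ge1-v .
\]
For the last term, maximizing at fixed $s$ gives
\[
2|\psi_0|^{1+\beta}|\psi_1|\le\frac{2(1+\beta)^{(1+\beta)/2}}{(2+\beta)^{1+\sigma}}\,(1-v^2)^{1+\sigma}\le\frac{1-v}{\gamma_c(0)} .
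\]
The second step uses Eq.~(\ref{g0}) and the fact that $(1-v)^\sigma(1+v)^{1+\sigma}$ is largest at $v=1/(1+\beta)$. Since $1-v\ge|C_0|^2/2$, we obtain
\[
-4\,\frac{d{\cal J}}{dt}\ge\left[1-\frac{\gamma e^\epsilon}{\gamma_c(0)}\right]|C_0|^2 .
\]
As ${\cal J}$ is bounded, $\int_0^\infty|C_0|^2dt<\infty$, and so $C_0\to0$. {\em For an impurity on the surface site, no initial state is selftrapped below the bound state threshold: $\gamma_a(0)=\gamma_c(0)$ for every $\beta$.}

In particular, for $\beta\le2$ and $d\ge1$ we have $\gamma_a(d)\le\gamma_c(d)<\gamma_a(0)$, so the surface site is the hardest place at which to trap an excitation. Two dynamical questions are not settled here: whether $\gamma_a=\gamma_c$ also holds for $d\ge1$, and whether the lower bounds in Eq.~(\ref{gs}) give the true order of $\gamma_s$ for $\beta\le1$.

\end{document}
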